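\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\babs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tI}{\tilde I}
\newcommand{\tT}{\tilde T}
\newcommand{\tV}{\tilde V}
\newcommand{\tU}{\tilde U}
\newcommand{\proofsection}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\numberwithin{equation}{section}

\begin{document}

\title[Projection for multivariate normal approximation]{Multivariate normal
approximation of U-statistics and subgraph counts: A short proof via projection}
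\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinert and R\"ollin used Stein's method and an embedding to obtain explicit
bounds on the multivariate normal approximation of U-statistics and of subgraph
counts in random graphs. We derive their bounds from Taylor's formula and a
second moment estimate. The constants come out smaller, and for U-statistics
fewer moments are needed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hoeffding \cite{Hoeffding1948} and H\'ajek \cite{Hajek1968},
the usual way to prove that a statistic $W$ is asymptotically normal has been to
write $W=L+R$, where $L$ is a sum of independent terms and $R$ is small. To
obtain explicit bounds for vectors of $U$-statistics, Reinert and R\"ollin
\cite{Reinert2010} took another route, based on their multivariate version
\cite{Reinert2009} of Stein's method of exchangeable pairs. Their main theorem
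concerns the vector $W$ of normalised $U$-statistics formed from a kernel $\psi$
of order $d$ and its conditional expectations. In the notation of
Sections~\ref{sec2} and~\ref{sec4} below, it states that
\begin{equation}\label{RR}
  \babs{\IE h(W)-\IE h(\Sigma^{1/2}Z)}
  \leq n^{-1/2}\bigl(4\rho^{1/2}d^6\abs{h}_2+\rho^{3/4}d^7\abs{h}_3\bigr),
\end{equation}
where $\Sigma=\IE WW^t$ and $\rho=\IE\psi^4$. They also gave a bound of order
$n^{-1}$ for the joint counts of edges, 2-stars and triangles in a Bernoulli
random graph. Both proofs rest on the abstract theorem of \cite{Reinert2009} and
on estimates for variances of conditional covariances, which are fourth moment
calculations.

Related bounds have since been obtained by D\"obler and Peccati
\cite{Doebler2019}, using exchangeable pairs and contractions, and by Krokowski
and Th\"ale \cite{Krokowski2017}, who treat general subgraph counts by discrete
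Malliavin calculus. The decomposition $W=L+R$ underlies the Berry--Esseen bounds
of Chen and Shao \cite{Chen2007} and of Bentkus, Jing and Zhou
\cite{Bentkus2009}, as well as the multivariate bounds of Shao and Zhang
\cite{Shao2022} and of Cai, Yang and Zhang \cite{Cai2026}. These last four papers
deal with the harder case of non-smooth test functions, and need a non-singular
covariance.

Here we show that the classical decomposition already gives the bounds of
\cite{Reinert2010} in full. The obvious estimate
$\abs{\IE h(L+R)-\IE h(L)}\leq\abs{h}_1\IE\abs{R}$ is not enough. It involves
first derivatives, which do not appear in \eqref{RR}; it leads to the covariance
of $L$ rather than that of $W$; and for the random graph it is only of order
$n^{-1/2}$. All three defects are removed by expanding one order further, using
that $R$ is centred, and applying the result on the Gaussian side as well. No
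Stein equation, coupling or matrix inverse is needed, and of $R$ we only use
second moments.

The ingredients are not new. The projection and the variance count are
Hoeffding's, the treatment of $L$ is Lindeberg's \cite{Lindeberg1922}, and the
expansion in centred edge indicators is that of Janson and Nowicki
\cite{Janson1991}, also used in \cite{Reinert2010}. A product of linear part and
remainder appears in the bound of \cite{Chen2007}. Closest to our argument for
graphs is recent work of Liu, Liu and Lu \cite{Liu2026} on exponential random
graphs; they compare a subgraph count with the edge count through Taylor's
formula, controlling the expected product of the difference with a function of
the edge count. Our contribution is the short and self-contained route to the
results of \cite{Reinert2010}, which we have not seen recorded.

Section~\ref{sec2} contains a general bound for a sum plus a remainder, and
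Section~\ref{sec3} explains how the sum is chosen. In Section~\ref{sec4} we prove
a strengthening of \eqref{RR}. Section~\ref{sec5}, which is not needed for
\eqref{RR}, treats the random graph.

\section{A general bound for multivariate normal approximation}\label{sec2}

\subsection{Notation}

For $x\in\IR^d$ let $\abs{x}=\sum_k\abs{x_k}$. For a random vector $Y$ in $\IR^d$
and $r\geq1$ put
\[
  \norm{Y}_r=\sum_{k=1}^d\bigl(\IE\abs{Y_k}^r\bigr)^{1/r},
\]
so that $\IE\abs{Y}^r\leq\norm{Y}_r^r$ by Minkowski's inequality. We write
$\IE^Y$ for conditional expectation given $Y$, and $Z$ for a standard normal
vector in $\IR^d$. Covariance matrices are allowed to be singular.

Throughout, $h:\IR^d\to\IR$ is three times differentiable, and $\abs{h}_r$ is the
largest supremum norm of a partial derivative of $h$ of order $r$. We assume that
$\abs{h}_2$ and $\abs{h}_3$ are finite, as otherwise there is nothing to prove.
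Then $h$ grows at most quadratically, so all expectations below exist. For
$r=2,3$, the value $h(x+y)$ differs from its Taylor polynomial of degree $r-1$
about $x$ by at most $\abs{h}_r\abs{y}^r/r!$.

\subsection{Sums with a remainder}

We first estimate the effect of adding a centred perturbation.

\begin{lemma}\label{lem}
If $L$ and $R$ are square integrable random vectors in $\IR^d$ and $\IE R=0$,
then
\[
  \babs{\IE h(L+R)-\IE h(L)}
  \leq\abs{h}_2\bigl(\norm{L}_2\norm{\IE^LR}_2+\tfrac12\norm{R}_2^2\bigr).
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\IE h(L+R)-\IE h(L)$ differs from $\IE R^t\nabla h(L)$ by
at most $\frac12\abs{h}_2\norm{R}_2^2$. As $\IE R=0$,
\[
  \babs{\IE R^t\nabla h(L)}
  =\babs{\IE\bigl\{(\IE^LR)^t(\nabla h(L)-\nabla h(0))\bigr\}}
  \leq\abs{h}_2\,\IE\bigl\{\abs{\IE^LR}\,\abs{L}\bigr\},
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

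\begin{theorem}\label{thm1}
Let $\xi_1,\dots,\xi_m$ be independent centred random vectors in $\IR^d$ with
finite third moments, and let $L=\sum_i\xi_i$. Let $R$ be square integrable with
$\IE R=0$ and $\IE LR^t=0$. Then, for $W=L+R$ and $\Sigma=\IE WW^t$,
\[
  \babs{\IE h(W)-\IE h(\Sigma^{1/2}Z)}
  \leq\abs{h}_2\bigl(\norm{L}_2\norm{\IE^LR}_2+\norm{R}_2^2\bigr)
  +\frac{\abs{h}_3}{2}\sum_{i=1}^m\norm{\xi_i}_3^3 .
\]
\end{theorem}

\begin{proof}
Let $\xi_1^*,\dots,\xi_m^*,R^*$ be centred normal vectors with the same
covariance matrices as $\xi_1,\dots,\xi_m,R$, independent of each other and of
all else, and put $L^*=\sum_i\xi_i^*$. Since $L$ and $R$ are uncorrelated,
$L^*+R^*$ has the law of $\Sigma^{1/2}Z$. We pass along the chain
\[
  L+R\;\longrightarrow\;L\;\longrightarrow\;L^*\;\longrightarrow\;L^*+R^*.
\]
Lemma~\ref{lem} applies to the first and the last step. As $\IE^{L^*}R^*=0$ and
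$\norm{R^*}_2=\norm{R}_2$, these two steps together contribute the term in
$\abs{h}_2$.

The middle step is Lindeberg's argument. With
$Y_i=\sum_{j<i}\xi_j+\sum_{j>i}\xi_j^*$,
\[
  \IE h(L)-\IE h(L^*)=\sum_{i=1}^m\IE\bigl\{h(Y_i+\xi_i)-h(Y_i+\xi_i^*)\bigr\}.
\]
Expand about $Y_i$. The terms of order at most two cancel in expectation, because
$\xi_i$ and $\xi_i^*$ are independent of $Y_i$ and have the same first two
moments. Hence the $i$th summand is at most
$\frac16\abs{h}_3(\norm{\xi_i}_3^3+\norm{\xi_i^*}_3^3)$ in absolute value.
Finally,
$\norm{\xi_i^*}_3^3=\sqrt{8/\pi}\,\norm{\xi_i}_2^3\leq2\norm{\xi_i}_3^3$.
\end{proof}

\section{The projection method}\label{sec3}

Suppose that $W$ is a centred, square integrable function of independent random
elements $X_1,\dots,X_m$. In both applications we take $\xi_i=\IE^{X_i}W$, so
that $L$ is the H\'ajek projection of $W$. The remainder then satisfies
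\begin{equation}\label{proj}
  \IE^{X_i}R=0\qquad\text{for } i=1,\dots,m.
\end{equation}
As $\xi_i$ is a function of $X_i$, this gives $\IE R=0$ and $\IE LR^t=0$, as
required in Theorem~\ref{thm1}.

In both applications $\norm{R}_2$ is of order $n^{-1/2}$. For $U$-statistics it
then suffices to use Jensen's inequality $\norm{\IE^LR}_2\leq\norm{R}_2$. For the
random graph, conditioning on $L$ gains a further factor of order $n^{-1/2}$.

\section{Complete $U$-statistics}\label{sec4}

Let $n\geq d$, let $X_1,\dots,X_n$ be i.i.d.\ random elements, and let $\psi$ be
a symmetric measurable real function of $d$ arguments with
$\IE\psi(X_1,\dots,X_d)=0$. For $1\leq k\leq d$ put
\[
  \psi_k(x_1,\dots,x_k)=\IE\psi(x_1,\dots,x_k,X_{k+1},\dots,X_d).
\]
For a subset $\alpha=\{i_1,\dots,i_k\}$ of $\{1,\dots,n\}$ of size $k$,
abbreviate $\psi_k(X_{i_1},\dots,X_{i_k})$ by $\psi_k(\alpha)$. The vector
$W=(W_1,\dots,W_d)^t$ studied in \cite{Reinert2010} is given by
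\[
  W_k=n^{1/2}\binom nk^{-1}\sum_{\abs{\alpha}=k}\psi_k(\alpha),
\]
and we let $\Sigma=\IE WW^t$.

\begin{theorem}\label{thm2}
Assume that $\tau^2:=\IE\psi(X_1,\dots,X_d)^2$ and
$\gamma:=\IE\abs{\psi_1(X_1)}^3$ are finite. Then
\[
  \babs{\IE h(W)-\IE h(\Sigma^{1/2}Z)}
  \leq\frac{d^6}{2\sqrt n}\bigl(\tau^2\abs{h}_2+\gamma\abs{h}_3\bigr).
\]
In particular, \eqref{RR} holds whenever
$\rho=\IE\psi(X_1,\dots,X_d)^4<\infty$.
\end{theorem}

\begin{proof}
Put $v=(1,2,\dots,d)^t$ and
$g_k(\alpha)=\psi_k(\alpha)-\sum_{i\in\alpha}\psi_1(X_i)$. Each index lies in a
proportion $k/n$ of the sets of size $k$, so $W=L+R$, where $L=\sum_i\xi_i$,
\[
  \xi_i=n^{-1/2}\psi_1(X_i)\,v\qquad\text{and}\qquad
  R_k=n^{1/2}\binom nk^{-1}\sum_{\abs{\alpha}=k}g_k(\alpha).
\]
We have $\IE^{X_i}g_k(\alpha)=0$ for every $i$, whether or not $i\in\alpha$. This
gives \eqref{proj}. It also shows that $g_k(\alpha)$ is orthogonal to
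$\sum_{i\in\alpha}\psi_1(X_i)$, whence
$\IE g_k(\alpha)^2\leq\IE\psi_k(\alpha)^2\leq\tau^2$.

Clearly $R_1=0$, so let $k\geq2$. If $\alpha\cap\beta\subset\{i\}$ for some $i$,
then $g_k(\alpha)$ and $g_k(\beta)$ are independent and centred given $X_i$, and
so $\IE g_k(\alpha)g_k(\beta)=0$. For fixed $\alpha$, the proportion of sets
$\beta$ of size $k$ which contain one of the $\binom k2$ pairs in $\alpha$ is at
most
\[
  \binom k2\frac{k(k-1)}{n(n-1)}\leq\frac{k^2(k-1)^2}{n^2},
\]
and for these $\IE g_k(\alpha)g_k(\beta)\leq\tau^2$. Thus
$\IE R_k^2\leq k^2(k-1)^2\tau^2/n$, and
\[
  \norm{\IE^LR}_2\leq\norm{R}_2
  \leq\frac{\tau}{\sqrt n}\sum_{k=1}^dk(k-1)\leq\frac{d^3\tau}{3\sqrt n}.
\]
As $\abs{v}\leq d^2$, we also have $\norm{L}_2\leq d^2\tau$ and
$\sum_i\norm{\xi_i}_3^3\leq d^6\gamma/\sqrt n$. Theorem~\ref{thm1} now gives the
bound
\[
  \abs{h}_2\tau^2\Bigl(\frac{d^5}{3\sqrt n}+\frac{d^6}{9n}\Bigr)
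  +\abs{h}_3\frac{d^6\gamma}{2\sqrt n},
\]
which proves the first claim. The second follows because $\tau^2\leq\rho^{1/2}$
and $\gamma\leq\rho^{3/4}$ by Jensen's inequality.
\end{proof}

\begin{remark}
Inequality \eqref{RR} is \cite[Theorem~4.1]{Reinert2010}. The non-degeneracy of
$\psi$ assumed there has not been used, and $\psi$ may depend on $n$. For fixed
$\psi$, the proof also shows that $\Sigma_{k,l}\to kl\,\IE\psi_1(X_1)^2$ as
$n\to\infty$.
\end{remark}

\section{Edge, 2-star and triangle counts in Bernoulli random graphs}\label{sec5}

Let $n\geq4$, $0<p<1$ and $q=1-p$. Each of the $N=\binom n2$ edges $e$ of the
complete graph $K_n$ is retained independently with probability $p$; let $I_e$ be
the indicator of this event. Write $T$, $V$ and $U$ for the numbers of edges,
2-stars (pairs of adjacent edges) and triangles in the resulting graph. With the
scaling of \cite{Reinert2010}, let
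\[
  W=n^{-2}\bigl((n-2)(T-\IE T),\;V-\IE V,\;U-\IE U\bigr)^t,
  \qquad\Sigma_1=\IE WW^t.
\]

\begin{proposition}\label{prop}
With the above notation,
\[
  \babs{\IE h(W)-\IE h(\Sigma_1^{1/2}Z)}
  \leq\frac2n\bigl(\abs{h}_2+\abs{h}_3\bigr).
\]
\end{proposition}

This implies \cite[Proposition~5.2]{Reinert2010}, where the coefficients of
$\abs{h}_2$ and $\abs{h}_3$ exceed $35/(4n)$ and $8/(3n)$, respectively.

\begin{proof}
We identify $L$ and $R$, and then bound the terms in Theorem~\ref{thm1}.

\proofsection{The projection}
For a set $F$ of edges put $\tI_F=\prod_{e\in F}(I_e-p)$. These variables are
orthogonal, and $\IE\tI_F^2=(pq)^{\abs{F}}$. Let $\tT$, $\tV$ and $\tU$ be the
sums of $\tI_F$ over all edges, 2-stars and triangles $F$ of $K_n$. An edge lies
in $2(n-2)$ 2-stars and in $n-2$ triangles, and a 2-star lies in one triangle.
Substituting $I_e=p+(I_e-p)$ therefore gives $T-\IE T=\tT$ and
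\[
  V-\IE V=2(n-2)p\tT+\tV,\qquad U-\IE U=(n-2)p^2\tT+p\tV+\tU.
\]
Hence $W=L+R$ with $L=\sum_e\xi_e$, where, for $v=(1,2p,p^2)^t$,
\[
  \xi_e=\frac{n-2}{n^2}(I_e-p)\,v,\qquad R=n^{-2}(0,\;\tV,\;p\tV+\tU)^t.
\]
Every product in $R$ has at least two independent centred factors, so
\eqref{proj} holds.

\proofsection{Bounding the linear part}
We have $\IE LL^t=\sigma^2vv^t$, where
\begin{equation}\label{sigma}
  \sigma^2=\tfrac12pq\,(1-2/n)^2(1-1/n)\leq\tfrac18.
\end{equation}
Moreover $\abs{v}\leq4$ and $\IE\abs{I_e-p}^3=pq(1-2pq)\leq\frac18$, so that
\begin{equation}\label{lin}
  \norm{L}_2\leq\sqrt2,\qquad\sum_e\norm{\xi_e}_3^3\leq\frac{8N}{n^3}\leq\frac4n.
\end{equation}

\proofsection{Bounding the remainder}
By orthogonality, $\IE\tV^2=3\binom n3(pq)^2\leq n^3/32$ and
$\IE\tU^2=\binom n3(pq)^3\leq n^3/384$. Thus
\begin{equation}\label{rem}
  \norm{R}_2\leq n^{-2}\bigl(2\norm{\tV}_2+\norm{\tU}_2\bigr)
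  \leq\frac1{2\sqrt n}.
\end{equation}
Conditioning on $L$ is the same as conditioning on $T$. Given $T$, the indicators
$I_e$ are exchangeable, so $\IE^T\tI_F$ depends only on $\abs{F}$. Let $Y$ be the
sum of $\tI_F$ over a proportion $\theta$ of the edge sets of size $j$, and let
$S$ be the sum over all of them. Then $\IE^TY=\theta\,\IE^TS$ and
$\IE Y^2=\theta\,\IE S^2$, whence
\[
  \norm{\IE^TY}_2\leq\theta\norm{S}_2=\sqrt\theta\,\norm{Y}_2.
\]
For $\tV$ and $\tU$ the proportions are
\[
  3\binom n3\Big/\binom N2=\frac4{n+1}\qquad\text{and}\qquad
  \binom n3\Big/\binom N3=\frac4{(n+1)(N-2)},
\]
both less than $4/n$. Together with the second inequality in \eqref{rem}, this
gives
\begin{equation}\label{cond}
  \norm{\IE^LR}_2
  \leq\frac2{\sqrt n}\,n^{-2}\bigl(2\norm{\tV}_2+\norm{\tU}_2\bigr)\leq\frac1n.
\end{equation}
Insert \eqref{lin}, \eqref{rem} and \eqref{cond} in Theorem~\ref{thm1}, and note
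that $\sqrt2+\frac14<2$.
\end{proof}

\begin{remark}
The entries of $\Sigma_1$ were not needed, but they can be read off from the
decomposition. With $u=(0,1,p)^t$ and $w=(0,0,1)^t$,
\[
  \Sigma_1=\sigma^2vv^t+n^{-4}\binom n3(pq)^2\bigl(3uu^t+pq\,ww^t\bigr),
\]
which is the matrix computed in \cite{Reinert2010}. It converges to the rank one
matrix $\Sigma_0=\frac12pq\,vv^t$.
\end{remark}

Lemma~\ref{lem} also allows us to pass to the limiting covariance. The following
bound implies \cite[Corollary~5.4]{Reinert2010}, where the coefficients exceed
$22/n$ and $8/(3n)$.

\begin{corollary}
In the setting of Proposition~\ref{prop},
\[
  \babs{\IE h(W)-\IE h(\Sigma_0^{1/2}Z)}
  \leq\frac1n\bigl(8\abs{h}_2+2\abs{h}_3\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{sigma}, $\delta:=\frac12pq-\sigma^2$ lies between $0$ and $5/(8n)$. Let
$L^*$, $R^*$ and $Q$ be independent centred normal vectors with covariance
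matrices $\sigma^2vv^t$, $\IE RR^t$ and $\delta vv^t$. Then $L^*+R^*$ and $L^*+Q$
have the laws of $\Sigma_1^{1/2}Z$ and $\Sigma_0^{1/2}Z$. Comparing each of them
with $L^*$ by Lemma~\ref{lem}, we obtain
\[
  \babs{\IE h(\Sigma_1^{1/2}Z)-\IE h(\Sigma_0^{1/2}Z)}
  \leq\frac{\abs{h}_2}2\bigl(\norm{R}_2^2+\delta\abs{v}^2\bigr)
  \leq\frac{\abs{h}_2}2\Bigl(\frac1{4n}+\frac{10}n\Bigr)
  \leq\frac{6\abs{h}_2}n.
\]
Now add the bound of Proposition~\ref{prop}.
\end{proof}

\end{document}
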